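\documentclass[1p]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\begin{frontmatter}
\title{A short proof of the multidimensional Melnikov type theorem of Capi\'nski and Zgliczy\'nski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capi\'nski and Zgliczy\'nski gave two inequalities which force the stable and unstable manifolds of a perturbed normally hyperbolic invariant manifold to intersect transversally throughout an explicit interval of parameters. We observe that these inequalities make one explicit map a contraction. Existence, uniqueness and transversality then follow together, without degree theory and without distinguishing cases by dimension. We also show that the transversality in $\mathbb{R}^4$ claimed for their example cannot hold. We prove by hand the corrected statement, which is transversality inside a level set of a first integral, for $0<\varepsilon\leq10^{-2}$ in place of $0<\varepsilon\leq10^{-7}$.
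\end{abstract}
\end{frontmatter}

\section{Introduction}

The method of Melnikov \cite{M} detects the splitting of separatrices under sufficiently small perturbations. Capi\'nski and Zgliczy\'nski developed a version of it that covers a prescribed interval of parameters, first for one dimensional separatrices \cite{CZ1}, and then for normally hyperbolic invariant manifolds (NHIMs) in arbitrary dimensions \cite{CZ2}. The main result of \cite{CZ2} says that two inequalities on the derivatives of a distance function imply a transversal intersection. It appears there in abstract form as Lemmas 5 and 6, and in geometric form as Theorems 10, 13 and 16.\footnote{All statements and numbers quoted from \cite{CZ2} refer to its arXiv version.} We give a short proof of this result under the original assumptions.

The only earlier proof that we know is the one in \cite{CZ2}. It obtains existence from the Brouwer degree, through a homotopy built from integral remainders and estimated on each part of the boundary. Invertibility of the derivative and uniqueness take two further arguments, and three geometric situations are then treated in turn. Our proof differs in two ways. First, we divide the degenerate component of the distance function by the parameter, and notice that the two inequalities then make a Newton type map, with a block diagonal matrix, a contraction. This gives all three analytic conclusions at once. Second, we describe one manifold by a parameterisation and the other by an equation, which turns the three geometric situations into one.

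The ingredients are known, and our contribution to the main result is to see that its assumptions already suffice for them. Division by the parameter is classical, and is the starting point of \cite{CZ1,CZ2}. Validating zeros with a Newton type map goes back to Kantorovich, Krawczyk \cite{K} and Moore \cite{Mo}; a recent account of the contraction argument is in \cite[Appendix A]{CKM}. The closest combination of the two ideas that we know is due to van den Berg, Lessard and Queirolo \cite{BLQ}, who treat Hopf bifurcations by dividing by the amplitude and checking contraction componentwise. That Newton type validations also yield transversality is familiar from \cite{CGMM,LJR}. We do not rely on any theorem from these papers.

One statement of \cite{CZ2} cannot be reproved, since it is false as written. Theorem 18 there asserts that the two dimensional stable and unstable manifolds of a fixed point of an autonomous system in $\mathbb{R}^4$ intersect transversally at a homoclinic point. Both tangent planes contain the vector field, so they span at most three dimensions. We prove that the intersection does exist at the stated location and that the tangent planes span exactly three dimensions. This needs no computer, and the interval of parameters is $10^5$ times longer.

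Section \ref{sec:prelim} fixes the notation. The proof of the main result takes up sections \ref{sec:zeros} and \ref{sec:melnikov}. In section \ref{sec:verif} we match our formulation with the interval arithmetic one of \cite{CZ2}. Section \ref{sec:example}, which is not needed for the main result, deals with the example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $\mathbb{R}^k=\mathbb{R}^{k_1}\times\mathbb{R}^{k_2}$ and let $\pi_1,\pi_2$ be the projections onto the factors. The factors carry arbitrary norms, and $\|(x_1,x_2)\|=\max(\|x_1\|,\|x_2\|)$. If $k_i=0$, then everything with the index $i$ is to be omitted. Matrices carry the operator norms. For a square matrix $A$ we set $m(A)=\|A^{-1}\|^{-1}$ if $A$ is invertible, and $m(A)=0$ if it is not. The open ball with centre $p$ and radius $R$ is $B(p,R)$.

Two submanifolds of a manifold $N$ are \emph{transversal in $N$} at a common point $q$ if their tangent spaces at $q$ span $T_qN$. When $N$ is not mentioned, it is the whole phase space.

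\subsection{Two elementary tools}

The proof of the main result rests on the following facts.

\textbf{Mean value inequality:} A $C^1$ map on a convex set, whose derivative has norm at most $L$, is Lipschitz with constant $L$.

\textbf{Contraction principle:} A map of a nonempty complete metric space into itself, with Lipschitz constant $L<1$, has exactly one fixed point.

\section{Nondegenerate zeros under perturbation}\label{sec:zeros}

Let $E=[0,\varepsilon_0]$ and $U=B(p,R)\subset\mathbb{R}^k$. Consider a $C^2$ function $y=(y_1,y_2):E\times U\to\mathbb{R}^{k_1}\times\mathbb{R}^{k_2}$ for which
\begin{equation}\label{eq:unpert}
y_1(0,p)=0,\qquad\qquad y_2(0,x)=0\quad\text{for all }x\in U.
\end{equation}

\begin{theorem}\label{th:zeros}
Assume (\ref{eq:unpert}). Let $A_i\in\mathbb{R}^{k_i\times k_i}$ and $\eta_i,\delta_i\geq0$ be such that for all $\varepsilon\in E$ and $x\in U$
\begin{align*}
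\varepsilon_0\|\partial_\varepsilon y_1(\varepsilon,p)\|&\leq\eta_1, &
\|\partial_xy_1(\varepsilon,x)-A_1\pi_1\|&\leq\delta_1,\\
\|\partial_\varepsilon y_2(\varepsilon,p)\|&\leq\eta_2, &
\|\partial_\varepsilon\partial_xy_2(\varepsilon,x)-A_2\pi_2\|&\leq\delta_2.
\end{align*}
If
\begin{equation}\label{eq:main}
\eta_i+\delta_iR<m(A_i)R\qquad\text{for }i=1,2,
\end{equation}
then for every $\varepsilon\in(0,\varepsilon_0]$ the function $y(\varepsilon,\cdot)$ has exactly one zero in $U$, and $\partial_xy(\varepsilon,x)$ is invertible for all $x\in U$.
\end{theorem}

\begin{proof}
Fix $\varepsilon\in(0,\varepsilon_0]$ and put $g_1=y_1(\varepsilon,\cdot)$, $g_2=y_2(\varepsilon,\cdot)/\varepsilon$. The functions $t\mapsto y_i(t,p)$ and $t\mapsto\partial_xy_2(t,x)-tA_2\pi_2$ vanish at $t=0$. The assumed bounds and the mean value inequality on $[0,\varepsilon]$ therefore give
\[
\|g_i(p)\|\leq\eta_i,\qquad\|Dg_i(x)-A_i\pi_i\|\leq\delta_i\qquad\text{for }x\in U,\ i=1,2.
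\]
By (\ref{eq:main}) the $A_i$ are invertible and $L:=\max_i\frac{\eta_i+\delta_iR}{m(A_i)R}<1$. Define $T=(T_1,T_2)$ by
\[
T_i(x)=x_i-A_i^{-1}g_i(x).
\]
The fixed points of $T$ are the zeros of $y(\varepsilon,\cdot)$. Since $DT_i=A_i^{-1}(A_i\pi_i-Dg_i)$ and $T_i(p)-p_i=-A_i^{-1}g_i(p)$, for $x\in U$ we have
\[
\|DT_i(x)\|\leq\frac{\delta_i}{m(A_i)}\leq L,\qquad
\|T_i(x)-p_i\|\leq\frac{\eta_i+\delta_iR}{m(A_i)}\leq LR.
\]
So $T$ is a contraction which maps $U$ into the closed ball $\{\|x-p\|\leq LR\}\subset U$, and it has exactly one fixed point. Finally,
$\partial_xy=\mathrm{diag}(A_1,\varepsilon A_2)(I-DT)$ is invertible because $\|DT\|<1$.
\end{proof}

\section{Melnikov type results}\label{sec:melnikov}

Let $q'=f_\varepsilon(q)$, $\varepsilon\in E$, be a smooth family of ODEs in $\mathbb{R}^n$, with NHIMs $\Lambda_\varepsilon$ of dimension $c$. Their center-unstable and center-stable manifolds $W^{cu}_\varepsilon$ and $W^{cs}_\varepsilon$ have dimensions $c+u$ and $c+s$, where $n=c+u+s$. We use section \ref{sec:zeros} with $k=u$.

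\subsection{One criterion for all dimensions}

Let $O\subset\mathbb{R}^n$ be open, and let
\[
\sigma_\varepsilon:U\to W^{cu}_\varepsilon\cap O,\qquad G_\varepsilon:O\to\mathbb{R}^u
\]
be $C^2$ families of maps, such that $G_\varepsilon^{-1}(0)$ is an open piece of the manifold $W^{cs}_\varepsilon$.

\begin{theorem}\label{th:melnikov}
If $y(\varepsilon,x):=G_\varepsilon(\sigma_\varepsilon(x))$ satisfies the assumptions of Theorem \ref{th:zeros}, then for every $\varepsilon\in(0,\varepsilon_0]$ there is exactly one $x\in U$ for which $q=\sigma_\varepsilon(x)$ lies in $G_\varepsilon^{-1}(0)$. The manifolds $W^{cu}_\varepsilon$ and $W^{cs}_\varepsilon$ are transversal at $q$.
\end{theorem}

\begin{proof}
Theorem \ref{th:zeros} gives the unique $x$, and says that $DG_\varepsilon(q)D\sigma_\varepsilon(x)$ is invertible. The range of $D\sigma_\varepsilon(x)$ is therefore a $u$ dimensional subspace of $T_qW^{cu}_\varepsilon$ on which $DG_\varepsilon(q)$ is injective. On the other hand $DG_\varepsilon(q)$ vanishes on $T_qW^{cs}_\varepsilon$, which has dimension $n-u$. These two subspaces meet only in zero, so they span $\mathbb{R}^n$.
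\end{proof}

\subsection{Manifolds given as graphs}

We now pass to the setting of \cite{CZ2}. After reversing time if necessary, we have $u\leq s$. In local coordinates $(x,Y,v,z)\in\mathbb{R}^u\times\mathbb{R}^u\times\mathbb{R}^{s-u}\times\mathbb{R}^c$, pieces of the two manifolds are assumed to be graphs of $C^2$ functions:
\[
W^{cu}_\varepsilon:\quad Y=\alpha(\varepsilon,x,z),\ v=\beta(\varepsilon,x,z),\qquad\qquad
W^{cs}_\varepsilon:\quad Y=h(\varepsilon,x,v,z).
\]
(In \cite{CZ2}, $\alpha$ and $\beta$ are components of $w^{cu}(\varepsilon,\mathrm{cu}(\varepsilon,x,z))$, and $h$ is a component of $w^{cs}(\varepsilon,\mathrm{cs}(\varepsilon,x,v,z))$.) For a fixed $z^*$, the distance function on $E\times U$ is
\begin{equation}\label{eq:distance}
y(\varepsilon,x)=\alpha(\varepsilon,x,z^*)-h\bigl(\varepsilon,x,\beta(\varepsilon,x,z^*),z^*\bigr).
\end{equation}

\begin{corollary}\label{cor:graphs}
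If (\ref{eq:distance}) satisfies the assumptions of Theorem \ref{th:zeros}, then for every $\varepsilon\in(0,\varepsilon_0]$ the two graphs have exactly one common point with $x\in U$ and $z=z^*$, and they are transversal there.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:melnikov} to $\sigma_\varepsilon(x)=(x,\alpha(\varepsilon,x,z^*),\beta(\varepsilon,x,z^*),z^*)$ and $G_\varepsilon(x,Y,v,z)=Y-h(\varepsilon,x,v,z)$.
\end{proof}

For $u<s$ this is Theorem 16 of \cite{CZ2}. For $u=s$ the coordinate $v$ is absent and we get Theorem 13. If also $c=0$, we get Theorem 10. The proof of the main result is complete.

\subsection{An obstruction at hyperbolic fixed points}

\begin{remark}\label{rem:obstruction}
Let $\Lambda_\varepsilon$ be a hyperbolic fixed point, and let $q\notin\Lambda_\varepsilon$ lie on both of its invariant manifolds. The vector $f_\varepsilon(q)$ is nonzero and is tangent to both. As $u+s=n$, the tangent spaces at $q$ span at most $n-1$ dimensions. So for $c=0$ the implication in Corollary \ref{cor:graphs} is valid, but its assumptions cannot be met away from the fixed point. This obstruction is absent for $c\geq1$, for instance under time periodic forcing.
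\end{remark}

\section{Checking the assumptions}\label{sec:verif}

In \cite[Lemmas 5 and 6]{CZ2} one assumes (\ref{eq:unpert}), takes $A_1=\partial_{x_1}y_1(0,p)$ and $A_2=\partial_\varepsilon\partial_{x_2}y_2(0,p)$, and forms the interval enclosures
\[
\Delta_1=[\partial_xy_1(E,U)-A_1\pi_1],\qquad
\Delta_2=[\partial_\varepsilon\partial_xy_2(E,U)-A_2\pi_2].
\]
The two inequalities required there are precisely (\ref{eq:main}) with
\[
\delta_i=\|\Delta_i\|,\qquad
\eta_1=\varepsilon_0\|\partial_\varepsilon y_1(E,p)\|,\qquad
\eta_2=\|\partial_\varepsilon y_2(E,p)\|,
\]
where the norm of a set is the supremum of the norms of its elements. Theorem \ref{th:zeros} thus applies whenever those lemmas do, with the same $R$ and $\varepsilon_0$. The assertion of Lemma 6 about two graphs is Corollary \ref{cor:graphs} without $v$ and $z$, since no dynamics entered its proof. The two auxiliary conclusions of the lemmas are no longer needed, but they follow as well.

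\begin{remark}
Lemma 5 of \cite{CZ2} concludes that $\deg(y(\varepsilon,\cdot),U,0)\neq0$. The function $y$ is defined there on $\overline U$ too, and by continuity $T(\overline U)\subset U$. So there are no zeros on $\partial U$ and there is one nondegenerate zero in $U$, which means that the degree is $\pm1$.
\end{remark}

\begin{remark}
Lemma 6 of \cite{CZ2} also states that all matrices in $[\partial_xy(E,U)]$ are invertible. For $k_2>0$ this has to be read for one fixed $\varepsilon>0$ at a time, because $\partial_xy_2(0,x)=0$. Let $M$, with block rows $M_1$ and $M_2$, belong to the interval hull of $\partial_xy(\varepsilon,U)$. Then $M_1-A_1\pi_1\in\Delta_1$, and the mean value theorem for each entry gives $M_2/\varepsilon-A_2\pi_2\in\Delta_2$. Hence $\|I-\mathrm{diag}(A_1,\varepsilon A_2)^{-1}M\|\leq L<1$, and $M$ is invertible. For $k_2=0$ the same estimate covers all of $[\partial_xy(E,U)]$.
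\end{remark}

\section{The example of Lerman and Umanski\u{\i}}\label{sec:example}

The system studied in \cite[section 6]{CZ2}, which comes from \cite{LU,W}, is $x'=F_\varepsilon(x)$ with
\begin{equation}\label{eq:ode}
\begin{aligned}
x_1'&=x_1-(1-\varepsilon)x_2-2\sqrt2\,x_3(x_3^2+x_4^2),\\
x_2'&=x_1+x_2-2\sqrt2\,x_4(x_3^2+x_4^2),\\
x_3'&=-x_3-(1-\varepsilon)x_4+2\sqrt2\,x_1(x_1^2+x_2^2),\\
x_4'&=x_3-x_4+2\sqrt2\,x_2(x_1^2+x_2^2).
\end{aligned}
\end{equation}
The origin has eigenvalues $\pm1\pm i\sqrt{1-\varepsilon}$, and two dimensional unstable and stable manifolds $W^u$ and $W^s$. Theorem 18 of \cite{CZ2} claims that for $\varepsilon\in(0,10^{-7}]$ they are transversal at a point within $10^{-5}$ of
\[
p_0=(2^{-1/4},0,2^{-1/4},0).
\]
It is deduced from the main result with $k=2$, so the transversality meant is that in $\mathbb{R}^4$. Remark \ref{rem:obstruction} rules this out. It follows that the numerical enclosures reported in \cite{CZ2} cannot all be valid for the exact distance function; we have not traced the error.

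Differentiating along (\ref{eq:ode}) shows that $K=x_2x_3-x_1x_4$ is a first integral for every $\varepsilon$. Apart from the origin, both manifolds therefore lie in the three dimensional manifold $\Sigma=\{K=0\}\setminus\{0\}$. The correct statement is the following, where the norm is Euclidean.

\begin{theorem}\label{th:example}
For every $\varepsilon\in(0,10^{-2}]$ the manifolds $W^u$ and $W^s$ have a common point $q$ with $\|q-p_0\|\leq\varepsilon$, at which they are transversal in $\Sigma$.
\end{theorem}

The proof combines two standard devices: an integral equation of Lyapunov--Perron type for $W^u$, and a reversing symmetry, as in Devaney \cite{D}. We also use the local unstable manifold theorem: the points whose backward orbits stay in a suitable small neighbourhood of the origin form a smooth embedded piece of $W^u$. From now on $\varepsilon\in(0,10^{-2}]$ is fixed.

\subsection{Coordinates on the level set}

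An open subset of $\Sigma$ is parameterised by
\[
x=2^{-1/4}(a\cos\varphi,\,a\sin\varphi,\,b\cos\varphi,\,b\sin\varphi),\qquad a,b>0.
\]
On it (\ref{eq:ode}) reads
\[
\varphi'=1-\varepsilon\sin^2\varphi,\qquad
a'=a-2b^3+\tfrac\varepsilon2a\sin2\varphi,\qquad
b'=-b+2a^3+\tfrac\varepsilon2b\sin2\varphi.
\]
We replace $(a,b)$ by
\[
\xi=\tfrac12\log(b/a),\qquad v=a^3/b+b^3/a-1=2ab\cosh4\xi-1.
\]
Since $(ab)'/(ab)=\varepsilon\sin2\varphi-2(1+v)\tanh4\xi$, we obtain
\begin{equation}\label{eq:reduced}
\varphi'=1-\varepsilon\sin^2\varphi,\qquad\xi'=v,\qquad
v'=(1+v)\bigl(\varepsilon\sin2\varphi+2(v-1)\tanh4\xi\bigr).
\end{equation}
In these coordinates
\begin{equation}\label{eq:norm}
\|x\|^2=2^{-1/2}(1+v)\frac{\cosh2\xi}{\cosh4\xi}.
\end{equation}
The involution $S(x)=(x_3,-x_4,x_1,-x_2)$ satisfies $F_\varepsilon\circ S=-S\circ F_\varepsilon$, so $S(W^u)=W^s$. It acts by $(\varphi,\xi,v)\mapsto(-\varphi,-\xi,v)$.

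\subsection{Bounds on the unstable manifold}

Put
\[
P(\varphi,v)=\frac{1-\varepsilon\sin^2\varphi}{v},\qquad Q(\varphi,v)=(1+v)\sin2\varphi.
\]
For $v>0$ we may take $\xi$ as the independent variable, and (\ref{eq:reduced}) is equivalent to
\[
\frac{d\varphi}{d\xi}=P,\qquad\frac{d}{d\xi}\,\frac{v^2-1}{\cosh4\xi}=\frac{2\varepsilon Q}{\cosh4\xi}.
\]
For $\theta\in\mathbb{R}$ we therefore look for solutions, on $\xi\leq0$, of
\begin{equation}\label{eq:integral}
\begin{aligned}
\varphi(\xi)&=\theta-\int_\xi^0P(\varphi(r),v(r))\,dr,\\
v(\xi)&=\left(1+2\varepsilon\int_{-\infty}^\xi\frac{\cosh4\xi}{\cosh4r}\,Q(\varphi(r),v(r))\,dr\right)^{1/2}.
\end{aligned}
\end{equation}
We use the weighted norm $|w|_*=\sup_{\xi\leq0}e^\xi|w(\xi)|$.

\begin{lemma}\label{lem:wu}
For every $\theta$ the system (\ref{eq:integral}) has a continuous solution $(\varphi_\theta,v_\theta)$, with $|v_\theta-1|\leq2\varepsilon$ everywhere, such that
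\begin{equation}\label{eq:theta}
|v_\theta-v_0|_*\leq6\varepsilon|\theta|,\qquad
|\varphi_\theta-\varphi_0-\theta|_*\leq16\varepsilon|\theta|.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the set of continuous pairs $(\varphi,v)$ on $(-\infty,0]$ with $|\varphi|_*<\infty$ and $|v-1|\leq2\varepsilon$. It is complete in the metric $d=|\delta\varphi|_*+5|\delta v|_*$, where $\delta$ denotes the difference between two elements. For $|v-1|\leq2\varepsilon$ we have
\begin{gather*}
|P|\leq1/0.98,\qquad|\partial_\varphi P|\leq2\varepsilon,\qquad|\partial_vP|\leq2,\\
|Q|\leq2.02,\qquad|\partial_\varphi Q|\leq4.04,\qquad|\partial_vQ|\leq1.
\end{gather*}
For $r\leq\xi\leq0$ we have $\cosh4\xi/\cosh4r\leq2e^{4(r-\xi)}$, and hence
\begin{equation}\label{eq:kernel}
\int_{-\infty}^\xi\frac{\cosh4\xi}{\cosh4r}\,dr\leq\frac12,\qquad
\int_{-\infty}^\xi\frac{\cosh4\xi}{\cosh4r}\,e^{-r}dr\leq\frac23e^{-\xi}.
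\end{equation}

Write $(\tilde\varphi,\tilde v)$ for the right hand side of (\ref{eq:integral}). If $(\varphi,v)\in X$, then $\tilde\varphi$ grows at most linearly and $|\tilde v^2-1|\leq2.02\varepsilon$. Thus $\tilde v\geq0.98$ and $|\tilde v-1|\leq2\varepsilon$, so $(\tilde\varphi,\tilde v)\in X$. For two elements of $X$ and two values of $\theta$, the bounds (\ref{eq:kernel}) and $\int_\xi^0e^{-r}dr\leq e^{-\xi}$ give
\begin{align}
|\delta\tilde\varphi-\delta\theta|_*&\leq2\varepsilon|\delta\varphi|_*+2|\delta v|_*,\label{eq:lip1}\\
|\delta\tilde v|_*&\leq\frac{2\varepsilon}{1.96}\cdot\frac23\bigl(4.04|\delta\varphi|_*+|\delta v|_*\bigr)
\leq\varepsilon\bigl(3|\delta\varphi|_*+|\delta v|_*\bigr).\label{eq:lip2}
\end{align}
The distance between the images is therefore at most
\[
|\delta\theta|+17\varepsilon|\delta\varphi|_*+(2+5\varepsilon)|\delta v|_*\leq|\delta\theta|+d/2.
\]
For fixed $\theta$ we have a contraction, and we let $(\varphi_\theta,v_\theta)$ be its fixed point. The fixed points for $\theta$ and $0$ are at a distance $d\leq|\theta|+d/2$, so $d\leq2|\theta|$. Inserting this in (\ref{eq:lip2}), and then in (\ref{eq:lip1}), gives (\ref{eq:theta}).
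\end{proof}

\subsection{The intersection and its transversality}

\begin{proof}[Proof of Theorem \ref{th:example}]
Let $V(\theta)=v_\theta(0)$, and let $q_\theta$ be the point $(\varphi,\xi,v)=(\theta,0,V(\theta))$. Along its backward orbit $\xi'=v\in[0.98,1.02]$. By (\ref{eq:norm}) this orbit tends to the origin, uniformly in $\theta$. One and the same backward time thus takes all the $q_\theta$ into the local unstable manifold, so for small $\theta$ they lie in one smooth embedded piece of $W^u$.

The point $q:=q_0$ is fixed by $S$, so it also lies in $W^s$. In the original coordinates $q=ap_0$, where $a^2=(1+V(0))/2$. Since $|a^2-1|\leq\varepsilon$, we get $\|q-p_0\|=2^{1/4}|a-1|\leq\varepsilon$.

We turn to transversality. By (\ref{eq:integral}), for $\theta\neq0$,
\begin{equation}\label{eq:quotient}
\frac{V(\theta)^2-V(0)^2}{2\varepsilon\theta}
=\int_{-\infty}^0\frac{Q(\varphi_\theta,v_\theta)-Q(\varphi_0,v_0)}{\theta\cosh4r}\,dr.
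\end{equation}
By (\ref{eq:theta}) and (\ref{eq:kernel}), replacing $Q(\varphi_\theta,v_\theta)$ with $Q(\varphi_0+\theta,v_0)$ changes the integral by at most $\frac23(4.04\cdot16+6)\varepsilon<0.5$. By dominated convergence, as $\theta\to0$ the new integral tends to
\[
\int_{-\infty}^0\frac{2(1+v_0)\cos2\varphi_0}{\cosh4r}\,dr
\geq\int_{-\infty}^0\frac{3.9-9r^2}{\cosh4r}\,dr
\geq3.9\cdot\frac\pi8-\frac9{16}>0.9.
\]
Here we used $\cos2\varphi_0\geq1-2\varphi_0^2$, $|\varphi_0(r)|\leq|r|/0.98$ and $1/\cosh4r\leq2e^{4r}$. So (\ref{eq:quotient}) exceeds $0.4$ for small $\theta\neq0$. The quotients $(V(\theta)-V(0))/\theta$ are bounded by (\ref{eq:theta}), and hence converge to some $\mu>0$ along a sequence $\theta\to0$.

In the coordinates $(\varphi,\xi,v)$ this gives $(1,0,\mu)\in T_qW^u$, and applying $S$ gives $(-1,0,\mu)\in T_qW^s$. The vector field at $q$ is $(1,V(0),0)$ and is tangent to both manifolds. As $\mu$ and $V(0)$ are positive, these three vectors span $T_q\Sigma$.
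\end{proof}

\end{document}
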